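\documentclass[11pt]{article}
\usepackage[hscale=0.7,centering]{geometry}
\usepackage{amsmath,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\bth}{\overline{\theta}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Cutoff for the Stochastic Follow-the-Leader System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixing time of the stochastic follow-the-leader system with $n$ particles was known up to a factor $(\log n)^2$, and only when the leader makes exponential jumps. We determine it up to an additive constant in that case. For an arbitrary jump law, we prove that cutoff occurs if and only if the truncated mean of the jumps is slowly varying. We also find Gaussian and stable limit profiles and describe the system in equilibrium.
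\end{abstract}
\tableofcontents

\section{\textbf{Introduction}}
When a traffic light turns green, the cars waiting at it do not leave together. The first driver pulls away and opens a gap, the second moves into it, and a wave of departures travels down the queue. Until this wave arrives, the cars at the back are still spaced as they were at the red light. In this article we ask how long such a line takes to forget its initial spacing. We work with the \textit{stochastic follow-the-leader system} of Banerjee, Budhiraja and Imon \cite{bbi}.

Here is the model. Fix $n\ge3$ and a probability law $\theta$ on $(0,\infty)$, and place particles $X_1\ge X_2\ge\dots\ge X_n$ on the line. The \textit{leader} $X_1$ jumps forward at rate one, by independent amounts with law $\theta$. For $1\le k\le n-1$, the $k$-th \textit{follower} $X_{k+1}$ jumps at rate
$$Y_k=X_k-X_{k+1}$$
to a uniform point of $(X_{k+1},X_k)$. We call the whole collection the \textit{flock}. The gaps $Y=(Y_1,\dots,Y_{n-1})$ form a Markov process on $[0,\infty)^{n-1}$. Write $P^t$ for its transition kernel and $\pi_n$ for its stationary law, and put
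$$d_n(t)=\sup_{y}\|P^t(y,\cdot)-\pi_n\|_{\mathrm{TV}},\qquad \tmix(\epsilon)=\inf\{t:d_n(t)\le\epsilon\}.$$
There is \textit{cutoff at times} $t_n$ if $d_n(ct_n)$ tends to $1$ for $0<c<1$ and to $0$ for $c>1$.

It is proved in \cite{bbi} that $\pi_n$ exists and the gap process is uniformly ergodic when $\theta$ has finite mean. For $\theta=\mathrm{Exp}(1)$, that paper shows that $\pi_n=\mathrm{Exp}(1)^{\otimes(n-1)}$ and that
\begin{equation}\label{eq:old}
c_1n\le\tmix(1/4)\le c_2n(\log n)^2
\end{equation}
(\cite[Theorem 3.5]{bbi}). As far as we know, these are the best available bounds. They leave the following questions open.
\begin{enumerate}
\item What is the true order in (\ref{eq:old}), and is there cutoff?
\item What is the mixing time for other jump laws, including those of infinite mean?
\item What does the equilibrium flock look like when $\theta$ is not exponential?
\end{enumerate}
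We answer these questions as follows.

In Section \ref{sec:chains} we build the flock from a planar Poisson process. This is the standard construction of Hammersley's process \cite{ham,ad,sep}, whose connection with the model is pointed out in \cite{bbi}. The followers that have passed the starting point of the leader turn out to have \textit{no memory} of the initial gaps, and their number $N(t)$ is the length of a longest monotone chain of Poisson points. This places $d_n(t)$ between two \textit{consecutive values of the distribution function of} $N(t)$, for every $\theta$ (Theorem \ref{thm:sandwich}). For exponential jumps the law of $N(t)$ is explicit, and we get (Theorem \ref{thm:exp})
$$\tmix(\epsilon)=n+\bPhi^{-1}(\epsilon)\sqrt n+O(1).$$

In Section \ref{sec:cutoff} we use the theorem of Baik, Deift and Johansson \cite{bdj} to replace $N(t)$ by a functional of the leader alone. We deduce a \textit{necessary and sufficient condition for cutoff} (Theorem \ref{thm:cutoff}). It holds whenever $\theta$ has a finite mean $m$, and then the cutoff time is $n/\sqrt m$. The profile of the cutoff is Gaussian or stable according to the tail of $\theta$ (Theorem \ref{thm:profile}). Last passage percolation was used to prove cutoff for the open TASEP by Elboim and Schmid \cite{es}, and limit profiles for an exclusion process with one open boundary were found by He and Schmid \cite{hs}. We do not need their results.

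In Section \ref{sec:equilibrium} we turn to $\pi_n$. On the large scale, the equilibrium flock is a \textit{record of the past trajectory of the leader} (Theorem \ref{thm:shape}). On the small scale, and far from the leader, it is a \textit{Poisson process} that depends on $\theta$ only through $m$ (Theorem \ref{thm:poisson}).

In Section \ref{sec:even} we start from evenly spaced particles. There is again cutoff, at a time that depends on the spacing and can be half of the worst case (Theorem \ref{thm:even}).

\medskip
\noindent\textbf{Notation:}
\begin{enumerate}
\item[(i)] $J$ has law $\theta$. We write $m=\E J$, $m_2=\E J^2$, $\bth(x)=P(J>x)$ and $\mu(x)=\E(J\wedge x)$. No moment is assumed finite unless we say so.
\item[(ii)] $\bPhi$ is the tail function of the standard normal law, and $\Rightarrow$ is convergence in law.
\item[(iii)] An event holds \textit{with high probability} (w.h.p.) if its probability tends to one. The symbols $o_P$ and $O_P$ refer to estimates in probability.
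\item[(iv)] Constants $C,C_p,c_0$ do not depend on $n$ or $t$, and $C$ may change from line to line.
\end{enumerate}

\section{\textbf{The flock and longest chains}}\label{sec:chains}
\subsection{A graphical construction}
Let $(S(t))_{t\in\R}$ be a right-continuous compound Poisson process with rate one, jump law $\theta$ and $S(0)=0$. Let $\Pi$ be an independent Poisson process of intensity one on $\R^2$. Its points are written $(x,s)$, with $x$ the position and $s$ the time.

Start the flock at time $t_0$ with $X_1=S$ and any initial gaps. Whenever $(x,s)\in\Pi$, $s>t_0$ and $X_{k+1}(s-)<x<X_k(s-)$, move $X_{k+1}$ to $x$ at time $s$. This produces the required rates. Only finitely many points matter in a bounded time interval, so there is no explosion. We discard the null event on which two points share a coordinate, or a point occurs at a jump time of $S$, at a value of $S$ or at an initial position.

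A \textit{chain} is a sequence of points of $\Pi$ with increasing times and decreasing positions. It is \textit{admissible} if its first point $(x,s)$ satisfies $x<S(s)$. Since $S$ is nondecreasing, all its points then satisfy this inequality.

Let $N(t_0,t)$ be the largest number of points in an admissible chain contained in $(S(t_0),\infty)\times(t_0,t]$, and write $N(t)=N(0,t)$. For $k\ge1$, let $V_k(t)$ be the largest final position of such a chain with $k$ points. Set $V_k(t)=S(t_0)$ if there is none, and $V_0=S$. Deleting the last point of a chain shows that
\begin{equation}\label{eq:strict}
V_0(t)>V_1(t)>\dots>V_k(t)>S(t_0)\qquad\text{if }1\le k\le N(t_0,t).
\end{equation}
The next lemma is the patience sorting argument of \cite{ham,ad}, with a moving boundary.

\begin{lem}\label{lem:sort}
For all initial gaps, all $t\ge t_0$ and $1\le k\le n-1$,
$$\max\{X_{k+1}(t),S(t_0)\}=V_k(t).$$
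In particular, on $\{N(t_0,t)\ge n-1\}$ the vector $Y(t)$ does not depend on the initial gaps, and all its entries are positive.
\end{lem}
\pf Both sides equal $S(t_0)$ at time $t_0$. They can change only at the points $(x,s)\in\Pi$ with $S(t_0)<x<S(s)$, and we use induction over these points. Let $k\ge1$ satisfy $V_k(s-)<x<V_{k-1}(s-)$. The longest admissible chain ending at $(x,s)$ has exactly $k$ points. So $V_k$ becomes $x$, and the other $V_j$ do not change.

If $k\le n-1$, the induction hypothesis gives $X_{k+1}(s-)<x<X_k(s-)$, so the $k$-th follower moves to $x$. If $k\ge n$, it gives $x<X_n(s-)$, so no follower moves. This proves the identity. The last assertion follows from (\ref{eq:strict}).\qed

\subsection{Distance to equilibrium}
\begin{thm}\label{thm:sandwich}
For every $\theta$, the gap process has a unique stationary law $\pi_n$, and for all $t\ge0$,
\begin{equation}\label{eq:sandwich}
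P(N(t)<n-2)\le d_n(t)\le P(N(t)<n-1).
\end{equation}
\end{thm}
\pf Let $\sigma$ be the first positive jump time of $S$. Every chain in $(0,S(\sigma))\times(\sigma,t]$ is admissible, so $N(t)\to\infty$ almost surely. The variable $N(-t,0)$ has the law of $N(t)$ and is nondecreasing in $t$. Hence it also tends to infinity almost surely.

We couple from the past, as in \cite{pw}. Suppose $N(-t,0)\ge n-1$. By Lemma \ref{lem:sort}, all flocks started at time $-t$ or earlier have the same gap vector at time $0$. Call it $Y^*$, and let $\pi_n$ be its law. Then, for every $y$,
$$\|P^t(y,\cdot)-\pi_n\|_{\mathrm{TV}}\le P(N(-t,0)<n-1)=P(N(t)<n-1).$$
The right side tends to zero. So $\pi_n$ is stationary, it is the only stationary law, and the upper bound holds.

For the lower bound, start at time $0$ with all gaps equal to zero. On $\{N(t)<n-2\}$, Lemma \ref{lem:sort} gives $X_{n-1}(t)=X_n(t)=0$, and so $Y_{n-1}(t)=0$. This event has $\pi_n$-measure zero, because the entries of $Y^*$ are positive.\qed

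\subsection{An exact formula for exponential jumps}
The computation below extends the product formula of \cite{bbi} to a flock that is not yet in equilibrium. It is in the spirit of the Burke property of Hammersley's process \cite{cg}. For $0\le k\le n-1$, let $\nu_k$ be the law under which the first $k$ gaps are independent $\mathrm{Exp}(1)$ variables and the others vanish. Let $M_t$ be a Poisson variable of mean $t$.

\begin{lem}\label{lem:exp}
If $\theta=\mathrm{Exp}(1)$, then
$$P^t(0,\cdot)=\sum_{k=0}^{n-1}P\big(M_t\wedge(n-1)=k\big)\,\nu_k.$$
\end{lem}
\pf Let $\mathcal L$ be the generator of $Y$, and write $|y|=\sum_iy_i$. We claim that for bounded measurable $f$,
\begin{equation}\label{eq:inter}
\nu_k(\mathcal Lf)=\nu_{k+1}(f)-\nu_k(f)\quad(k<n-1),\qquad\nu_{n-1}(\mathcal Lf)=0.
\end{equation}
This is clear for $k=0$. For $k\ge1$, the measure $\nu_k$ has density $e^{-|y|}$ on $(0,\infty)^k$, and mass leaves $y$ at rate $(1+|y|)e^{-|y|}$. Jumps of the leader bring mass to $y$ at rate
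$$\int_0^{y_1}e^{-u}e^{-(|y|-u)}\,du=y_1e^{-|y|}.$$
For $i<k$, a jump of the $i$-th follower transfers an amount $u$ from gap $i$ to gap $i+1$, at rate $du$. To arrive at $y$ we need $u<y_{i+1}$, so these jumps bring mass at rate $y_{i+1}e^{-|y|}$. The terms found so far add up to $-e^{-|y|}$.

The arrivals due to the $k$-th follower remain. If $k<n-1$, they produce the density $e^{-|y|}$ on $(0,\infty)^{k+1}$. If $k=n-1$, they produce the density $\int_0^\infty e^{-|y|-u}du=e^{-|y|}$ on $(0,\infty)^{n-1}$. This proves (\ref{eq:inter}).

Now put $\varphi_k(t)=\nu_k(P^tf)$. We have $|\mathcal LP^tf(y)|\le2\|f\|_\infty(1+|y|)$, so the backward equation may be integrated against $\nu_k$. By (\ref{eq:inter}), $\varphi_k'=\varphi_{k+1}-\varphi_k$ for $k<n-1$, and $\varphi_{n-1}'=0$. These are the backward equations of a rate one Poisson process stopped at $n-1$, and the lemma follows.\qed

\begin{thm}\label{thm:exp}
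If $\theta=\mathrm{Exp}(1)$, then for all $n\ge3$ and $t\ge0$,
$$P(M_t\le n-2)\le d_n(t)\le P(M_t\le n-1).$$
Consequently, $\tmix(\epsilon)=n+\bPhi^{-1}(\epsilon)\sqrt n+O(1)$ for each fixed $\epsilon\in(0,1)$.
\end{thm}
\pf Fix $j\ge1$, and start a flock of at least $j+2$ particles with all gaps zero. By Lemma \ref{lem:sort} and (\ref{eq:strict}), gap $j+1$ is positive at time $t$ exactly when $N(t)\ge j$. Lemma \ref{lem:exp} therefore gives $P(N(t)<j)=P(M_t\le j)$, and we insert this in (\ref{eq:sandwich}).

Next, $P(M_t\le j)$ is the probability that a sum of $j+1$ independent $\mathrm{Exp}(1)$ variables exceeds $t$. By the Berry--Esseen theorem, $d_n(t)=\bPhi((t-n)/\sqrt n)+O(n^{-1/2})$ uniformly in $t$. This gives the last assertion.\qed

\section{\textbf{When is there cutoff?}}\label{sec:cutoff}
\subsection{Approximation by a functional of the leader}
For a rectangle $Q$ with sides parallel to the axes, let $|Q|$ be its area and $L(Q)$ the length of the longest chain in it. Let $\ell_k$ be the length of the longest increasing subsequence of a uniform permutation of $k$ letters. We use the following result \cite[Theorem 1.2]{bdj}: every moment of $(\ell_k-2\sqrt k)/k^{1/6}$ converges to a finite limit as $k\to\infty$.

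\begin{lem}\label{lem:bdj}
If $u\ge1$ and $Q_1,\dots,Q_K$ are rectangles of area at most $u^2$, then
$$P\Big(\max_{i\le K}\big|L(Q_i)-2\sqrt{|Q_i|}\big|>u^{2/5}\Big)\le CKu^{-4}.$$
\end{lem}
\pf The variable $L(Q)$ has the law of $\ell_M$, where $M$ is an independent Poisson variable of mean $|Q|$. Each moment of $\sqrt M-\sqrt{|Q|}$ is bounded uniformly in $|Q|$. The quoted result thus gives
$$\E\big|L(Q)-2\sqrt{|Q|}\big|^p\le C_p(1+|Q|)^{p/6}$$
for even $p$. Take $p=60$, and use Markov's inequality and a union bound.\qed

We always apply this lemma conditionally on the leader. Define
$$F(t)=\max_{0\le s\le t}2\sqrt{S(s)(t-s)}.$$

\begin{lem}\label{lem:F}
For every $\theta$ there is $c_0>0$ such that, w.h.p.\ as $t\to\infty$,
$$F(t)\ge c_0t\qquad\text{and}\qquad|N(t)-F(t)|\le F(t)^{2/5}.$$
\end{lem}
\pf By the law of large numbers for the jumps truncated at one, $S(t/2)\ge\mu(1)t/4$ w.h.p. This gives the first bound.

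For each jump time $\sigma\in(0,t)$ of the leader, put $Q_\sigma=(0,S(\sigma))\times(\sigma,t]$. Every chain in $Q_\sigma$ is admissible. Conversely, a chain counted by $N(t)$ lies in $Q_\sigma$, where $\sigma$ is the last jump time before its first point. Hence
$$N(t)=\max_\sigma L(Q_\sigma),\qquad F(t)=\max_\sigma2\sqrt{|Q_\sigma|}.$$
W.h.p.\ there are at most $2t$ such rectangles. Apply Lemma \ref{lem:bdj} with $u=F(t)\ge c_0t$.\qed

\subsection{The criterion}
The relevant condition is
\begin{equation}\label{eq:C}
\lim_{x\to\infty}\frac{x\,\bth(x)}{\mu(x)}=0.
\end{equation}
It is equivalent to slow variation of $\mu$, and it is the classical criterion for relative stability of sums of positive variables \cite[Section 8.8]{bgt}. It holds whenever $m<\infty$.

The function $\mu$ is concave, with $\mu(0)=0$ and $\mu(x)=o(x)$ at infinity. So $x/\mu(x)$ is continuous, nondecreasing and unbounded. We may therefore define $x_n$ and $t_n$ by
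\begin{equation}\label{eq:tn}
\frac{x_n^2}{\mu(x_n)}=n^2,\qquad t_n=\frac{x_n}{\mu(x_n)}=\frac n{\sqrt{\mu(x_n)}}.
\end{equation}
Both sequences tend to infinity, and $x_nt_n=n^2$.

\begin{thm}\label{thm:cutoff}
The gap process has cutoff if and only if (\ref{eq:C}) holds. In that case the cutoff occurs at the times $t_n$ of (\ref{eq:tn}). In particular, if $m<\infty$ there is cutoff at times $n/\sqrt m$.
\end{thm}
\pf Assume (\ref{eq:C}), and fix $s>0$. The probability of a jump larger than $x_n$ during $(0,st_n]$ is at most $st_n\bth(x_n)$, which tends to zero. The sum of the jumps truncated at $x_n$ has mean $st_n\mu(x_n)=sx_n$. Its variance is
$$st_n\int_0^{x_n}2y\,\bth(y)\,dy=o\big(t_nx_n\mu(x_n)\big)=o(x_n^2).$$
So $S(st_n)/x_n\to s$ in probability. By monotonicity, the convergence is uniform on compact sets of $s$. Since $x_nt_n=n^2$,
$$\frac{F(ct_n)}n\longrightarrow\max_{0\le s\le c}2\sqrt{s(c-s)}=c$$
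in probability. Lemma \ref{lem:F} gives $N(ct_n)/n\to c$, and (\ref{eq:sandwich}) gives cutoff.

Conversely, suppose there is cutoff at some sequence of times. Then it occurs at $\tau_n=\tmix(1/2)$. The first $n$ particles of a larger flock form a flock themselves, so $\tau_n$ is nondecreasing. By (\ref{eq:sandwich}) and Lemma \ref{lem:F}, $\tau_n\to\infty$ and $\tau_n\le Cn$. Thus $z_n=n^2/\tau_n$ satisfies $z_n\to\infty$ and $z_n\le4z_{n-1}$.

Since $d_n(0.9\tau_n)\to1$, we have $N(0.9\tau_n)<n-1$ w.h.p. On the event $\{S(\tau_n/2)\ge z_n\}$ we have $F(0.9\tau_n)\ge2\sqrt{0.4}\,n>1.2n$. By Lemma \ref{lem:F}, the probability of this event tends to zero. The event occurs if the leader makes four jumps larger than $z_n/4$ before time $\tau_n/2$. The number of such jumps is Poisson, so its mean must tend to zero:
\begin{equation}\label{eq:nec1}
\tau_n\,\bth(z_n/4)\to0.
\end{equation}

Since $d_n(2\tau_n)\to0$, we have $N(2\tau_n)\ge n-2$ w.h.p., and hence $F(2\tau_n)\ge n/2$ w.h.p. This forces $S(2\tau_n)\ge z_n/32$. The sum of the jumps truncated at $z_n$ is then also at least $z_n/32$, and its mean is $2\tau_n\mu(z_n)$. Markov's inequality gives
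\begin{equation}\label{equation:nec2}
\tau_n\mu(z_n)\ge z_n/65\qquad\text{for large }n.
\end{equation}

Given a large $x$, let $n$ be the first index with $z_n\ge x$. Then $z_n/4\le x\le z_n$, and $n\to\infty$ as $x\to\infty$. By monotonicity, (\ref{equation:nec2}) and (\ref{eq:nec1}),
$$\frac{x\,\bth(x)}{\mu(x)}\le\frac{z_n\,\bth(z_n/4)}{\mu(z_n)}\le65\,\tau_n\,\bth(z_n/4)\longrightarrow0.$$
This is (\ref{eq:C}).\qed

\noindent\textbf{Note: }Cutoff can occur with infinite mean. If $x\bth(x)\to1$, there is cutoff at times $n/\sqrt{\log n}$.

\subsection{The limit profile}
We use Skorohod's theorem in the following form \cite[Theorem 15.17]{kal}. If a sequence of L\'evy processes converges in law at time one, then the processes can be coupled with the limiting L\'evy process so as to converge in probability, uniformly on compact intervals.

\begin{thm}\label{thm:profile}
\hspace{0.01cm}
\begin{enumerate}
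\item[(i)] Suppose $m<\infty$ and $(S(t)-mt)/b(t)\Rightarrow Z$. Here $Z$ is a nondegenerate stable variable of index $\alpha\in(1,2]$, and $b$ is regularly varying of index $1/\alpha$. Put $w_n=b(n/(2\sqrt m))/m$. Then, for every $c\in\R$,
$$d_n\big(n/\sqrt m+cw_n\big)\longrightarrow P(Z<-c).$$
In particular, if $m_2<\infty$,
$$d_n\Big(\frac n{\sqrt m}+c\,\frac{\sqrt{m_2n/2}}{m^{5/4}}\Big)\longrightarrow\bPhi(c).$$
\item[(ii)] Suppose $\bth$ is regularly varying of index $-\alpha$, where $0<\alpha<1$. Choose $b$ and $r_n$ with $t\,\bth(b(t))\to1$ and $r_nb(r_n)/n^2\to1$, so that $r_n=n^{2\alpha/(1+\alpha)+o(1)}$. Let $Z(\cdot)$ be the driftless subordinator whose L\'evy measure has tail $x^{-\alpha}$, and put $\Lambda=\sup_{0\le s\le1}2\sqrt{Z(s)(1-s)}$. Then, for all but countably many $c>0$,
$$d_n(cr_n)\longrightarrow P\big(\Lambda<c^{-(1+\alpha)/(2\alpha)}\big).$$
\end{enumerate}
\end{thm}
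\pf (i) Write $W(s)=S(s)-ms$, and let $s^*$ attain the maximum in $F(t)$. The strong law gives $s^*/t\to1/2$. We use, here and later, the inequality
\begin{equation}\label{eq:amgm}
2\sqrt{sx}\le hs+x/h\qquad(s,x\ge0,\ h>0).
\end{equation}
With $h=\sqrt m$ it gives
$$F(t)\le\sqrt m\,t+W(s^*)/\sqrt m.$$
The processes $W(t\,\cdot)/b(t)$ converge to a stable process, which is almost surely continuous at $1/2$. Hence $W(s^*)=W(t/2)+o_P(b(t))$.

In the other direction, the choice $s=t/2$ gives
$$F(t)\ge\sqrt m\,t\,\sqrt{1+\frac{2W(t/2)}{mt}}=\sqrt m\,t+\frac{W(t/2)}{\sqrt m}+O_P\Big(\frac{b(t)^2}t\Big).$$
Both $b(t)^2/t$ and $t^{2/5}$ are $o(b(t))$. So, by Lemma \ref{lem:F},
\begin{equation}\label{eq:half}
N(t)=\sqrt m\,t+\frac{W(t/2)}{\sqrt m}+o_P(b(t)).
\end{equation}
At $t=n/\sqrt m+cw_n$ this says that $(N(t)-n)/(\sqrt m\,w_n)\Rightarrow c+Z$. The law of $Z$ has no atoms, so (\ref{eq:sandwich}) gives the claim. If $m_2<\infty$, take $b(t)=\sqrt{m_2t}$.

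(ii) Here $S(r_n\,\cdot)/b(r_n)$ converges to $Z(\cdot)$. By Lemma \ref{lem:F},
$$\frac{N(cr_n)}n\Rightarrow\sup_{0\le s\le c}2\sqrt{Z(s)(c-s)}.$$
By self-similarity, the limit has the law of $c^{(1+\alpha)/(2\alpha)}\Lambda$. Apply (\ref{eq:sandwich}) for those $c$ at which this law has no atom at one.\qed

\noindent\textbf{Remark: }By (\ref{eq:half}), the fluctuations of $N(t)$ come from the position of the leader at the \textit{halfway time} $t/2$. The randomness of the followers is of smaller order.

\section{\textbf{The flock in equilibrium}}\label{sec:equilibrium}
\subsection{Looking backwards in time}
From now on $m<\infty$. The vectors $Y^*$ in the proof of Theorem \ref{thm:sandwich} are consistent as $n$ varies. They define an infinite equilibrium flock at time $0$, with its leader at the origin. Let $D_k$ be the distance from the leader to the $k$-th follower, and put $H(y)=\#\{k\ge1:D_k<y\}$.

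We now describe a point $(x,s)$ of $\Pi$ by its \textit{distance} $-x$ and its \textit{age} $-s$. Along a chain, distances increase and ages decrease. For $p=(a,s)$, let $L(p;y)$ be the length of the longest chain with distances in $(a,y)$ and ages in $(0,s)$. This rectangle has area $s(y-a)_+$.

Put $R(s)=-S(-s)$. This is a left-continuous compound Poisson process with rate one and jump law $\theta$. Let $0<s_0<s_1<\cdots$ be the ages of the jumps of the leader. We call $p_j=(R(s_j),s_j)$ the \textit{corners}. As in the proof of Lemma \ref{lem:F}, a chain is admissible exactly when it lies in the rectangle of some corner. Applying Lemma \ref{lem:sort} with $S(t_0)<-y$, we get
\begin{equation}\label{eq:H}
H(y)=\max_{j\ge0}L(p_j;y).
\end{equation}

\begin{lem}\label{lem:local}
Fix $\ell\ge0$. As $y\to\infty$, we have $H(y)=y/\sqrt m+o_P(y)$. Moreover, the corners that attain the maximum in $H(z)$ for some $z\in[y,y+\ell]$ all lie within $o_P(y)$ of
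$$\big(y/2,\ y/(2m)\big).$$
\end{lem}
\pf By the strong law, there are $O(y)$ corners with $R(s_j)<y+\ell$. Their ages are $O(y)$, consecutive ages differ by $o(y)$, and $R(s_j)=ms_j+o(y)$ uniformly. Apply Lemma \ref{lem:bdj} at $z=y$ and $z=y+\ell$, and use monotonicity in $z$. This gives
$$L(p_j;z)=2\sqrt{s_j(y-ms_j)_+}+o_P(y)$$
uniformly over these corners and over $z\in[y,y+\ell]$. The function $2\sqrt{s(y-ms)_+}$ has maximum $y/\sqrt m$, attained only at $s=y/(2m)$.\qed

We also need the usual crossing inequality for longest chains.

\begin{lem}\label{lem:cross}
Let $q=(a',s')$ and $p=(a,s)$, with $a'\le a$ and $s'\le s$. For $a<z\le z'$,
$$L(q;z')-L(q;z)\le L(p;z')-L(p;z).$$
\end{lem}
\pf We may assume $z<z'$. Interpolate an optimal chain for $L(p;z)$ linearly, to get the graph of a decreasing function $f$ from $p$ to $(z,0)$. In the same way, an optimal chain for $L(q;z')$ gives a graph $g$ from $q$ to $(z',0)$. Since $g(a)\le f(a)$ and $g(z)>f(z)$, the graphs meet above some $\zeta\in[a,z)$.

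Exchange the parts of the two chains whose distances exceed $\zeta$. This gives chains in the rectangles of $L(q;z)$ and $L(p;z')$, with the same total length as before.\qed

\subsection{The large scale shape}
\begin{thm}\label{thm:shape}
Suppose $m_2<\infty$, and put $U(s)=R(s)-ms$. Then
$$\max_{k\le n}\Big|D_k-\sqrt m\,k-U\Big(\frac k{2\sqrt m}\Big)\Big|=o_P(\sqrt n).$$
Hence $n^{-1/2}(D_{\lfloor nx\rfloor}-\sqrt m\,nx)$, $0\le x\le1$, with $D_0=0$, converges in law to a Brownian motion of variance $m_2/(2\sqrt m)$.
\end{thm}
\pf Consider $0<y\le2\sqrt m\,n$. By Donsker's theorem, $|U|\le n^{0.6}$ on $[0,3n/\sqrt m]$ w.h.p. On this event, older corners do not contribute to (\ref{eq:H}). Donsker's theorem also shows that the largest oscillation $\omega_n$ of $U$ over subintervals of $[0,3n/\sqrt m]$ of length $2n^{0.9}$ is $o_P(\sqrt n)$.

Lemma \ref{lem:bdj}, applied to $O(n^2)$ rectangles, gives $H(y)=G(y)+O_P(n^{2/5})$ uniformly over integers $y$ in our range, where
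$$G(y)=\max_s2\sqrt{s(y-R(s))_+}.$$
Let $I$ be the set of $s\ge0$ with $|s-y/(2m)|\le n^{0.9}$. We have the identity
$$s(y-R(s))=\frac{y^2}{4m}-m\Big(s-\frac y{2m}\Big)^2-sU(s).$$
Its last term is $O(n^{1.6})$. So, for large $n$, the maximum in $G(y)$ is attained in $I$. By (\ref{eq:amgm}),
$$G(y)\le\big(y-\inf\nolimits_IU\big)/\sqrt m.$$

Now put $v=\sup_IU$. If $y\ge v$, then $s=(y-v)/(2m)$ belongs to $I$, and this choice gives $G(y)\ge(y-v)/\sqrt m$. The same bound is trivial if $y<v$. The two bounds differ by at most $\omega_n/\sqrt m$, so
$$\sqrt m\,H(y)=y-U(y/(2m))+o_P(\sqrt n)$$
uniformly over integers $y\le2\sqrt m\,n$. By monotonicity of $H$, this extends to real $y\le2\sqrt m\,n-1$.

In particular, w.h.p.\ all of $D_1,\dots,D_n$ lie in this range. Since $H(D_k)=k-1$,
$$D_k=\sqrt m\,k+U(D_k/(2m))+o_P(\sqrt n)$$
uniformly in $k\le n$. Thus $D_k=\sqrt m\,k+O_P(n^{0.6})$. Replacing $D_k/(2m)$ by $k/(2\sqrt m)$ inside $U$ therefore costs at most $\omega_n$. This proves the estimate, and the convergence follows from Donsker's theorem.\qed

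\noindent\textbf{Note: }By Theorem \ref{thm:cutoff}, the same Brownian limit holds from arbitrary initial gaps at all times beyond $(1+\epsilon)n/\sqrt m$. It was obtained in \cite[Corollary 3.6]{bbi} for exponential jumps, at times much larger than $n(\log n)^2$ in our time scale.

\subsection{Far behind the leader}
The next theorem is an analogue of the Poisson limit for departures from a long series of queues \cite{mp}. The proof compares the flock with two Poisson flocks, following the local comparison method of Cator and Pimentel \cite{cp}.

\begin{thm}\label{thm:poisson}
Suppose $m<\infty$, and fix $\ell>0$. As $y\to\infty$, the point process $\{D_k-y:k\ge1\}\cap[0,\ell)$ converges in total variation to a Poisson process of intensity $1/\sqrt m$ on $[0,\ell)$.
\end{thm}
\pf The map $(x,s)\mapsto(\lambda x,s/\lambda)$ preserves the law of $\Pi$. It turns a leader with $\mathrm{Exp}(1)$ jumps into one that jumps at rate $\lambda$ by exponential amounts of mean $\lambda$. By Lemma \ref{lem:exp}, the equilibrium flock behind this leader is a Poisson process of intensity $1/\lambda$.

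Take such a leader, independent of $\Pi$, and translate its trajectory so that it is at distance $cy$ at time $0$, where $|c|<1$. Drive its flock with the same $\Pi$. By Lemma \ref{lem:local} and scaling, its maximizing corners for $z\in[y,y+\ell]$ lie within $o_P(y)$ of
$$\Big(\frac{(1+c)y}2,\ \frac{(1-c)y}{2\lambda^2}\Big).$$
Fix $\delta\in(0,1/2)$. Let $H^-$ and $H^+$ be the counting functions of the flocks with parameters
$$(c,\lambda_-^2)=\big(-\delta,\ m(1+2\delta)\big),\qquad(c,\lambda_+^2)=\big(\delta,\ m(1-2\delta)\big).$$
W.h.p.\ the maximizing corners of $H^-$ are below those of $H$ in both coordinates, and those of $H$ are below those of $H^+$.

Work on this event, and let $y\le z\le z'\le y+\ell$. Let $q$ be a maximizing corner for $H^-(z')$, and $p$ one for $H(z)$. By Lemma \ref{lem:cross},
\begin{align*}
H^-(z')-H^-(z)&\le L(q;z')-L(q;z)\\
&\le L(p;z')-L(p;z)\le H(z')-H(z).
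\end{align*}
In the same way, $H(z')-H(z)\le H^+(z')-H^+(z)$. So the three flocks are nested in $[y,y+\ell)$.

Let $K^\pm$ be the numbers of particles of the two Poisson flocks in this window. We have $K^-\le K^+$ w.h.p., and $\E(K^-)^2$ is bounded. Therefore
$$P(K^+\ne K^-)\le\E(K^+-K^-)+o(1)=\ell\big(\lambda_+^{-1}-\lambda_-^{-1}\big)+o(1).$$
When the flocks are nested and $K^+=K^-$, all three agree in the window. Let $y\to\infty$ and then $\delta\to0$.\qed

\section{\textbf{Starting from evenly spaced particles}}\label{sec:even}
The worst case in Theorem \ref{thm:sandwich} is the flock with all gaps zero. Spreading the particles out shortens the mixing time, until their spacing reaches the equilibrium value $\sqrt m$.

\begin{thm}\label{thm:even}
Suppose $m<\infty$. Let $g>0$ with $g\ne\sqrt m$, and put $c_g=1/(\sqrt m+g\wedge\sqrt m)$. Then
$$\big\|P^{cn}\big((g,\dots,g),\cdot\big)-\pi_n\big\|_{\mathrm{TV}}\longrightarrow\begin{cases}1,&0<c<c_g,\\0,&c>c_g.\end{cases}$$
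\end{thm}
\pf Put $t=cn$, and start at time $-t$ with infinitely many followers, the $j$-th at distance $R(t)+jg$. The extra followers do not affect the first $n$ particles. Let $H_g(y)$ count the followers at distance less than $y$ at time $0$.

Adjoin the initial positions to $\Pi$, as a chain arriving just after time $-t$ and before all the finitely many points that affect $H_g(y)$. The induction in Lemma \ref{lem:sort}, now without the barrier $S(t_0)$, gives $H_g=\max\{A,B\}$, where
$$A(y)=\max_{j:\,s_j\le t}L(p_j;y),\qquad B(y)=\max_{j\ge0:\,R(t)+jg<y}\big[j+L(q_j;y)\big].$$
Here $q_j=(R(t)+jg,t)$, and an empty maximum is zero.

We take $y$ to be a fixed multiple of $n$. For $h>0$ put $\psi(h)=(y-mt)/h+ht$, so that
\begin{equation}\label{eq:psi}
\psi(h)-\frac y{\sqrt m}=\frac{\sqrt m-h}h\Big(\frac y{\sqrt m}-(\sqrt m+h)t\Big).
\end{equation}
Lemma \ref{lem:bdj}, the strong law and (\ref{eq:amgm}) give
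\begin{equation}\label{eq:B}
B(y)\le\psi(h)_++o_P(n)\qquad\text{for }0<h\le g.
\end{equation}

Suppose first that $c>c_g$. Choose $h\le g$ with $h<\sqrt m$, and then $y$, so that
$$n<y/\sqrt m<(\sqrt m+h)t.$$
Then $\psi(h)<y/\sqrt m$ and $y/(2m)<t$. Let $p$ be a maximizing corner for $H(y)$. By Lemma \ref{lem:local} and (\ref{eq:B}), w.h.p.\ the age of $p$ is less than $t$ and $L(p;y)>\max\{n,B(y)\}$.

Each $q_j$, and each corner $p_i$ older than $t$, is then above $p$ in both coordinates. By Lemma \ref{lem:cross}, the inequalities
$$L(p;z)\ge j+L(q_j;z),\qquad L(p;z)\ge L(p_i;z)$$
pass from $z=y$ to every smaller $z$ that exceeds the first coordinate of $q_j$, respectively $p_i$. Hence $H_g(z)=A(z)=H(z)$ for all $z\le y$. As $H(y)>n$, the first $n$ particles of the two flocks coincide w.h.p.

Now suppose that $c<c_g$, and choose $y$ so that
$$(\sqrt m+g\wedge\sqrt m)\,t<y/\sqrt m<n.$$
The number of the first $n-1$ followers that lie at distance less than $y$ is a function of the gaps. Under $\pi_n$ it equals $y/\sqrt m+o_P(n)$. It suffices to show that $H_g(y)$ differs from $y/\sqrt m$ by at least a fixed multiple of $n$ w.h.p.

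If $g<\sqrt m$, take $j=\lfloor(y-mt-g^2t)/g\rfloor$, which is nonnegative. This gives $B(y)\ge\psi(g)+o_P(n)$, and $\psi(g)>y/\sqrt m$ by (\ref{eq:psi}).

If $g>\sqrt m$, choose $h\in(\sqrt m,g]$ with $(\sqrt m+h)t<y/\sqrt m$. Then $0<\psi(h)<y/\sqrt m$ by (\ref{eq:psi}). For $s\le t$, (\ref{eq:amgm}) gives
$$2\sqrt{s(y-ms)}\le hs+(y-ms)/h\le\psi(h).$$
So $A(y)\le\psi(h)+o_P(n)$ by Lemma \ref{lem:bdj}. Together with (\ref{eq:B}), this gives $H_g(y)\le\psi(h)+o_P(n)$ and completes the proof.\qed

\noindent\textbf{Conclusion}\\
The worst-case mixing time of the flock is governed by the time that its last particles need to pass the starting point of the leader. This identifies the lower bound in (\ref{eq:old}) as the correct order, and it decides the question of cutoff for every jump law. Some finer questions are not settled here. Theorem \ref{thm:even} omits the critical spacing $g=\sqrt m$ and says nothing about the width of the cutoff window. We have also not determined the rate of convergence in Theorem \ref{thm:poisson}, or how fast $\ell$ may grow with $y$ there.

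\end{document}
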